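\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\fM}{\mathfrak{M}}

\title{A short proof of the resonance asymptotics for generic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a bounded potential supported in a ball of radius $a$ in $\R^d$, with $d\geq3$ odd. Dinh and Vu proved that, for generic $V$, the number of resonances of $-\Delta+V$ of modulus at most $r$ is $c_da^dr^d+O(r^{d-3/16+\epsilon})$ for all $\epsilon>0$. We give a short proof, which also replaces $3/16$ by $1/3$. For radial Lipschitz potentials with a jump at the boundary of the ball, it gives the remainder $O(r^{d-1}\log r)$.
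\end{abstract}

\noindent
{\bf Classification AMS 2020}: 35P25, 47A40.

\section{Introduction}

Fix an odd integer $d\geq3$. Let $V$ be a bounded complex function on $\R^d$ which vanishes outside the ball $\B_a:=\{|x|<a\}$. The resolvent $(-\Delta+V-\lambda^2)^{-1}$, defined for $\Im\lambda$ large, continues meromorphically to $\C$ as an operator from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. Its poles are the {\it resonances}; see \cite{DZ} for the general theory. We write $n_V(r)$ for the number of resonances in the disc $|\lambda|\leq r$, with multiplicity, and we put
$$N_V(r):=\int_0^r\frac{n_V(t)-n_V(0)}{t}\,dt.$$

Zworski proved that $n_V(r)=O(r^d)$ in \cite{Z2}. In \cite{Z1} he found the asymptotics of $n_V$ for real radial potentials of class $\mathcal C^2$ on $\overline\B_a$ which do not vanish on the boundary. Stefanov \cite{St} identified the leading term as $c_da^dr^d$, where
\begin{equation}\label{e:cd}
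c_d:=\frac{2d}{\pi(d-2)!}\int_{\Im z>0}\frac{(-\Re\rho(z))^+}{|z|^{d+2}}\,dxdy,
\qquad \rho(z):=\log\frac{1+\sqrt{1-z^2}}{z}-\sqrt{1-z^2}.
\end{equation}
He also showed that $dN_V(r)\leq c_da^dr^d+o(r^d)$ in general. Some complex potentials have no resonances at all \cite{C2}. Christiansen \cite{C1,C3} used plurisubharmonic (p.s.h.) functions to prove that Stefanov's bound is nevertheless attained generically, along a sequence of radii.

The full generic asymptotics is due to Dinh and Vu \cite{DV}. For $0<\delta\leq1$, they consider the class $\fM_a^\delta$ of $V\in L^\infty(\B_a,\C)$ such that
$$n_V(r)=c_da^dr^d+O(r^{d-\delta+\epsilon})\quad\mbox{for all }\epsilon>0.$$
Their Theorem 1.1 places Zworski's radial potentials in $\fM_a^{3/4}$. Their Theorem 1.2 says that if one member of a bounded holomorphic family is in $\fM_a^\delta$, then all members outside a pluripolar set are in $\fM_a^{\delta/4}$. See \cite{DN} for the distribution of these resonances in the plane, and Cunningham \cite{Cu} for even dimensions, with the same exponents. We prove both theorems in a stronger form.

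\begin{theorem}\label{t:radial}
Let $V(x)=V(|x|)$ on $\B_a$, where $V:[0,a]\to\C$ is Lipschitz and $V(a)\neq0$. Then
$$n_V(r)=c_da^dr^d+O(r^{d-1}\log r)\quad\mbox{as }r\to\infty.$$
In particular, $V\in\fM_a^1$.
\end{theorem}

\begin{theorem}\label{t:family}
Let $\Omega\subset\C^p$ be a connected open set and let $\vartheta\mapsto V_\vartheta$ be a bounded holomorphic map from $\Omega$ to $L^\infty(\B_a,\C)$. If $V_{\vartheta_0}\in\fM_a^\delta$ for some $\vartheta_0\in\Omega$ and some $0<\delta\leq1$, then $V_\vartheta\in\fM_a^{\delta/3}$ for all $\vartheta$ outside a pluripolar subset of $\Omega$.
\end{theorem}

Take $V$ as in Theorem \ref{t:radial} and any $V'\in L^\infty(\B_a,\C)$. Theorem \ref{t:family}, applied on larger and larger discs, shows that $\vartheta V+(1-\vartheta)V'\in\fM_a^{1/3}$ for $\vartheta\in\C$ outside a polar set. This includes almost every complex $\vartheta$ and almost every real $\vartheta$, see \cite{Ra}. It is the generic statement of \cite{DV}, for real or complex potentials, with $1/3$ instead of $3/16$.

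The proofs in \cite{DV,Cu} rest on Olver's expansions of Bessel functions in terms of Airy functions. The radial case in \cite{DV} also needs Zworski's analysis of the radial equation, a comparison of resonances with zeros of Bessel functions, and the Weyl law for the ball. We use none of these. Instead, we take the phase of the Bessel function as a coordinate on a half-plane. There the Schwarz--Pick lemma gives the uniform estimates we need (Section \ref{s:bessel}). The first Born approximation then suffices to locate the resonances of a radial potential, and Euler's identity for the phase counts them all at once (Section \ref{s:radial}).

Several ingredients are borrowed. The determinant and the Jensen formula in Section \ref{s:upper} go back to Froese \cite{Fr}; see \cite{CH} for half-annuli. The computation of singular values with spherical harmonics is Stefanov's \cite{St}. The model equation $1+e^\Phi=0$ in Section \ref{s:radial} is Zworski's \cite{Z1}, and Rouch\'e's theorem is also applied to it in \cite{DV}. Section \ref{s:family} follows Christiansen's method and uses the idea of Dinh and Vu of summing p.s.h.\ functions over a sequence of radii.

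\medskip
\noindent
{\bf Notation and convention.} Put $\C_+:=\{\Im\lambda>0\}$ and $x^+:=\max(x,0)$. The notation $f\lesssim g$ means $f=O(g)$. Replacing $V$ by $a^2V(a\,\cdot)$ multiplies the resonances by $a$, so we assume that $a=1$ and write $\B:=\B_1$. The spherical harmonics of degree $l\geq0$ form a space $H_l$, and we set
$$\nu=\nu_l:=l+\frac d2-1,\qquad m_l:=\dim H_l=\frac{2\nu^{d-2}}{(d-2)!}+O(\nu^{d-3}).$$
Implied constants do not depend on $\nu$, $\lambda$ or $r$, except where $\nu$ is said to be fixed.

\section{Estimates for Bessel functions}\label{s:bessel}

For $\nu>0$ and $\lambda\in\C_+$, define with principal branches
$$\kappa:=\sqrt{\nu^2-\lambda^2},\qquad w:=2\kappa-2\nu\big(\log(\nu+\kappa)-\log\lambda\big),\qquad u:=\Re w.$$
Thus $\Re\kappa>0$ and $u=-2\nu\Re\rho(\lambda/\nu)$. These functions extend continuously to $\overline\C_+\setminus\{0\}$. For fixed $\nu$,
\begin{equation}\label{e:infty}
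\kappa=-i\lambda+o(1)\quad\mbox{and}\quad w=-2i\lambda+i\pi\nu+o(1)\quad\mbox{as }\lambda\to\infty.
\end{equation}
Differentiation gives
\begin{equation}\label{e:euler}
\lambda\partial_\lambda w=2\kappa,\qquad \partial_\nu u=-2\log\Big|\frac{\nu+\kappa}{\lambda}\Big|,\qquad 2\Re\kappa=u-\nu\partial_\nu u.
\end{equation}

\begin{lemma}\label{l:phase}
\begin{enumerate}
\item[\rm(a)] The function $u$ is nondecreasing along rays from $0$ and nonincreasing in $\nu$. The function $\Re\kappa$ is nondecreasing in $\nu$. We have $u\leq2\Re\kappa$, and $u\leq0$ on the real axis.
\item[\rm(b)] If $u\geq0$, then $\nu<3|\lambda|$ and $|\kappa|\leq4|\lambda|$.
\item[\rm(c)] The map $\lambda\mapsto w$ is a biholomorphism from $\{u>0\}$ onto the right half-plane.
\end{enumerate}
\end{lemma}

\proof
(a) Since $|\nu+\kappa|\geq|\nu-\kappa|$ and $(\nu+\kappa)(\nu-\kappa)=\lambda^2$, we have $\partial_\nu u\leq0$. With (\ref{e:euler}) and $\partial_\nu\kappa=\nu/\kappa$, this gives the monotonicity statements and $u\leq2\Re\kappa$. For real $\lambda$, we have $\Re\kappa=0$ when $|\lambda|\geq\nu$. So $u\leq0$ there, and then on the whole axis by monotonicity.

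(b) If $|\lambda|\leq\nu/3$, then $u\leq2\nu(\sqrt{10}/3-\log3)<0$. Otherwise $|\kappa|^2\leq10|\lambda|^2$.

(c) As a function of $\log\lambda$, which ranges over a convex strip, $w$ has derivative $2\kappa$ with positive real part. Integrating along segments shows that $w$ is injective. By (a), (b) and (\ref{e:infty}), it is a proper map from the nonempty set $\{u>0\}$ to the right half-plane. Hence it is onto.
\endproof

We use $w$ as a coordinate on $\{u>0\}$, so that $\partial_w=(\lambda/2\kappa)\partial_\lambda$. A {\it horizontal} is a half-line on which $\Im w$ is constant, oriented by increasing $u$. Since $\partial_w\log\lambda=1/(2\kappa)$ has positive real part, $|\lambda|$ increases strictly along each horizontal. It tends to infinity there.

By the Schwarz--Pick lemma, every holomorphic function $f$ on $\{u>0\}$ with positive real part satisfies
\begin{equation}\label{e:pick}
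|\partial_wf|\leq\frac{\Re f}{u},\qquad\mbox{hence}\qquad|\partial_w\log f|\leq\frac1u.
\end{equation}
This applies to $\kappa$ and to $-i\lambda$. Define
$$U:=\{\lambda\in\C_+:\ u\geq20\}\qquad\mbox{and}\qquad q:=\frac{e^w}{4\pi\kappa^2}.$$
As $\partial_w\kappa=-\lambda^2/(2\kappa^2)$, we get $|\kappa|^3\geq u|\lambda|^2/2$ from (\ref{e:pick}). By Lemma \ref{l:phase}(b),
\begin{equation}\label{e:kappa}
|\kappa|\geq\nu^{2/3}\quad\mbox{on }U.
\end{equation}

Now let $\nu=\nu_l$. Then $J:=J_\nu$ has an entire square. Apart from Bessel's equation, we need three classical facts \cite[\S\S3.31, 7.21, 15.25, 15.41]{Wa}. First, $|J(\lambda)|\leq|\lambda/2|^\nu e^{|\Im\lambda|}/\Gamma(\nu+1)$. With $\Gamma(\nu+1)\geq(\nu/e)^\nu$, this gives
\begin{equation}\label{e:tail}
|J(\lambda)|\leq(2/3)^\nu\quad\mbox{for }|\lambda|\leq\nu/3.
\end{equation}
Second, for fixed $\nu$ and $\lambda\to\infty$,
\begin{equation}\label{e:hankel}
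J(\lambda)^2=\frac{2}{\pi\lambda}\Big[\cos\Big(\lambda-\frac{\pi\nu}{2}-\frac\pi4\Big)+O\Big(\frac{e^{|\Im\lambda|}}{|\lambda|}\Big)\Big]^2.
\end{equation}
Third, the nonzero zeros $\pm j_k$ of $J$ are real, and
\begin{equation}\label{e:fractions}
\frac{J'(\lambda)}{J(\lambda)}=\frac\nu\lambda+\sum_{k\geq1}\Big(\frac1{\lambda-j_k}+\frac1{\lambda+j_k}\Big).
\end{equation}

The first assertion below is a form of Debye's approximation. We prove it with the error term that we need.

\begin{lemma}\label{l:debye}
We have $J^2=2\kappa q\,(1+O(1/u))$ on $U$, and $J^2=O(\nu^{-2/3})$ on the closure of $\C_+\setminus U$.
\end{lemma}

\proof
Put $g:=\lambda J'/J$ and $\mu:=g/\kappa$. By (\ref{e:fractions}), $iJ'/J$ has positive real part on $\C_+$. So $g$ is the product of two functions to which (\ref{e:pick}) applies, and $|\partial_w\log g|\leq2/u$. Bessel's equation reads $\lambda\partial_\lambda g=\kappa^2-g^2$, that is,
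\begin{equation}\label{e:riccati}
\mu^{-1}-\mu=2\,\partial_w\log g=2\,\partial_w\log\kappa+2\,\partial_w\log\mu.
\end{equation}
Thus $|\mu^{-1}-\mu|\leq4/u$. In particular, $\mu$ takes no purely imaginary value on the connected set $\{u\geq8\}$. Since $\mu>0$ for imaginary $\lambda$, we have $\Re\mu>0$ on this set, and there
$$|\mu-1|=|\mu^{-1}-\mu|\,\frac{|\mu|}{|\mu+1|}\leq\frac4u.$$
Cauchy's estimate on a disc of radius $u/2$ gives $\partial_w\mu=O(u^{-2})$ on $U$. The left side of (\ref{e:riccati}) is $-2(\mu-1)+O(u^{-2})$. Therefore,
$$\partial_w\log\big(2\pi\kappa e^{-w}J^2\big)=\partial_w\log\kappa-1+\mu=O(u^{-2})\quad\mbox{on }U.$$
By (\ref{e:infty}) and (\ref{e:hankel}), $2\pi\kappa e^{-w}J^2$ tends to $1$ along each horizontal. Integrating to infinity proves the first assertion.

With (\ref{e:kappa}), it follows that $J^2=O(\nu^{-2/3})$ on the boundary of $U$, and on its mirror image in the real axis. Remove $U$ and its mirror image from $\C$. For fixed $\nu$, the remaining open set has bounded $\Im\lambda$ by (\ref{e:infty}), so $J^2$ tends to $0$ at infinity there by (\ref{e:hankel}). The maximum principle gives the second assertion.
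\endproof

\begin{lemma}\label{l:born}
Let $V$ be Lipschitz on $[0,1]$. For $\lambda\in U$, put $\eta:=\nu^{-2/3}+|q(\lambda)|/u(\lambda)$. Then
$$\int_0^1V(t)J(\lambda t)^2t\,dt=V(1)q(\lambda)+O(\eta)\qquad\mbox{and}\qquad\frac1{|\lambda|}\int_0^1|J(\lambda t)|^2t\,dt=O(\eta).$$
\end{lemma}

\proof
We begin with $V=1$. Put $P(\lambda):=\int_0^1J(\lambda t)^2t\,dt$, so that $\lambda^2P$ is a primitive of $\lambda J^2$. By Lemma \ref{l:debye} and (\ref{e:pick}), both $\partial_w(\lambda^2P)$ and $\partial_w(\lambda^2q)$ are equal to $\lambda^2q\,(1+O(1/u))$ on $U$. Hence
$$\partial_w\big(\lambda^2(P-q)\big)=O(|\lambda^2q|/u).$$
Integrate along the horizontal, from the point $\lambda_0$ where $u=20$ up to $\lambda$. By (\ref{e:pick}), the logarithmic derivative of $|\lambda^2q|/u$ along it is at least $1-5/u\geq3/4$. So the integral is $O(|\lambda^2q|/u)$. Moreover, $|\lambda_0|\leq|\lambda|$, and $P(\lambda_0)$, $q(\lambda_0)$ are $O(\nu^{-2/3})$ by Lemma \ref{l:debye} and (\ref{e:kappa}). We obtain
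\begin{equation}\label{e:P}
P=q+O(\eta)\quad\mbox{on }U.
\end{equation}

Next, define $t_0\in(0,1]$ by $u(\lambda t_0)=20$. For $t_0\leq t\leq1$, (\ref{e:pick}) and Lemma \ref{l:phase}(a) give
$$\partial_t\log|q(\lambda t)|=\frac{\Re(2\kappa-4\partial_w\kappa)(\lambda t)}{t}\geq\frac{\Re\kappa(\lambda t)}{t}=\Re\sqrt{\frac{\nu^2}{t^2}-\lambda^2}\geq\Re\kappa(\lambda)\geq\frac{u(\lambda)}2.$$
Consequently,
\begin{equation}\label{e:ray}
\int_{t_0}^1|q(\lambda t)|\,dt\leq\frac{2|q(\lambda)|}{u(\lambda)}\leq2\eta.
\end{equation}
For $t\leq t_0$, both $P(\lambda t)$ and $J(\lambda t)^2$ are $O(\nu^{-2/3})$. For $t\geq t_0$, we have $|P(\lambda t)|\lesssim|q(\lambda t)|+\nu^{-2/3}$ by (\ref{e:P}), and $|J(\lambda t)|^2\lesssim|\lambda||q(\lambda t)|$ by Lemmas \ref{l:debye} and \ref{l:phase}(b). Since $|\lambda|>\nu/3\geq1/6$, the second estimate of the lemma follows from (\ref{e:ray}). The first follows from (\ref{e:P}), (\ref{e:ray}) and the integration by parts
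$$\int_0^1V(t)J(\lambda t)^2t\,dt=V(1)P(\lambda)-\int_0^1V'(t)P(\lambda t)t^2\,dt.$$
\endproof

We close with two remarks on sums over $l$. If $f(\nu)$ vanishes for $\nu\geq3r\geq3$ and has total variation $O(r)$ on $(0,\infty)$, comparison of the sum with an integral gives
\begin{equation}\label{e:sum}
\sum_{l\geq0}m_lf(\nu_l)=\frac{2}{(d-2)!}\int_0^\infty\nu^{d-2}f(\nu)\,d\nu+O(r^{d-1}).
\end{equation}
Also, the substitution $z=\lambda/\nu$ in (\ref{e:cd}) shows that
\begin{equation}\label{e:h}
h(\lambda):=\frac{2}{(d-2)!}\int_0^\infty\nu^{d-2}u^+\,d\nu\qquad\mbox{satisfies}\qquad\frac1{2\pi}\int_0^\pi h(re^{i\theta})\,d\theta=\frac{c_dr^d}{d}.
\end{equation}

\section{An upper bound for general potentials}\label{s:upper}

Let $V\in L^\infty(\B,\C)$ with $\|V\|_\infty\leq M$. We recall some standard facts from \cite[Chapter 3]{DZ}. Let $R_0(\lambda)$ be the free resolvent, cut off on both sides to act on $L^2(\B)$. It is entire in $\lambda$, and $\|R_0(\lambda)\|\lesssim1/|\lambda|$ for $\Im\lambda\geq0$. The operator $T(\lambda):=R_0(\lambda)-R_0(-\lambda)$ is an entire family of trace class operators, with kernel
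$$\frac i2\,\frac{\lambda^{d-2}}{(2\pi)^{d-1}}\int_{\Sb^{d-1}}e^{i\lambda\omega\cdot(x-y)}d\omega.$$
Choose $R\geq1$, depending only on $d$ and $M$, such that $M\|R_0(\lambda)\|\leq1/8$ on
$$\Pi:=\{\lambda:\ \Im\lambda\geq0,\ |\lambda|\geq R\}.$$
Near $\Pi$ we can define
$$W(\lambda):=(I+VR_0(\lambda))^{-1}V\qquad\mbox{and}\qquad s_V(\lambda):=\det\big(I-W(\lambda)T(\lambda)\big).$$
The function $s_V$ is the scattering determinant; note that $I+VR_0(-\lambda)=(I+VR_0(\lambda))(I-WT)$. There are no resonances in $\Pi$, and {\it the order of vanishing of $s_V$ at $\lambda\in\Pi$ is the multiplicity of $-\lambda$ as a resonance}, see \cite[\S3.7, in particular Theorem 3.45]{DZ} and \cite{Fr}. So, up to a bounded error, $n_V(r)$ counts the zeros of $s_V$ in $\Pi$ of modulus at most $r$.

Here is the result of this section. It removes a factor $\log r$ from the remainder in \cite[Theorem 3.1]{DV}.

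\begin{theorem}\label{t:upper}
Put $\Psi_V(r):=\frac1{2\pi}\int_0^\pi\log|s_V(re^{i\theta})|\,d\theta$. Then $N_V(r)=\Psi_V(r)+O(r^{d-1})$. There is a constant $A$, depending only on $d$ and $M$, such that
$$\Psi_V(r)\leq\frac{c_dr^d}{d}+Ar^{d-1}\quad\mbox{for }r\geq R.$$
\end{theorem}

We use the following version of Jensen's formula.

\begin{lemma}\label{l:jensen}
Let $f$ be holomorphic near $\Pi$. Assume that on $\Pi\cap\R$ it has a continuous logarithm which is $O(|\lambda|^{d-1})$. If $n(t)$ is the number of its zeros in $\Pi$ of modulus at most $t$, then
$$\int_R^r\frac{n(t)}{t}\,dt=\frac1{2\pi}\int_0^\pi\log|f(re^{i\theta})|\,d\theta+O(r^{d-1}).$$
\end{lemma}

\proof
Fix $R'>R$ and let $t>R'$, neither being the modulus of a zero. Apply the argument principle to $\{R'<|\lambda|<t\}\cap\C_+$. The inner arc and the two real segments contribute $O(t^{d-1})$. On the outer arc, $\partial_\theta\arg f=t\partial_t\log|f|$. Hence
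$$2\pi n(t)=t\frac{d}{dt}\int_0^\pi\log|f(te^{i\theta})|\,d\theta+O(t^{d-1}).$$
The last integral is continuous for all $t\geq R'$. Divide by $t$ and integrate.
\endproof

\noindent
{\bf Proof of Theorem \ref{t:upper}.}
Choose a real orthonormal basis of each $H_l$. For $Y$ in this basis, put
$$\phi_Y(x):=|x|^{1-d/2}J_\nu(\lambda|x|)\,Y(x/|x|).$$
For $\lambda>0$ we have the classical formula $\int_{\Sb^{d-1}}e^{i\lambda\omega\cdot x}Y(\omega)\,d\omega=(2\pi)^{d/2}i^l\lambda^{1-d/2}\phi_Y(x)$, see \cite[Lemma 3]{St}. By Parseval's identity and analytic continuation, the kernel of $T(\lambda)$ is
\begin{equation}\label{e:T}
i\pi\sum_Y\phi_Y(x)\phi_Y(y).
\end{equation}
The $\phi_Y$ are orthogonal in $L^2(\B)$, and so are their conjugates. So the singular values of $T(\lambda)$ are the numbers
$$\tau_l:=\pi\int_0^1|J_\nu(\lambda t)|^2t\,dt,$$
each repeated $m_l$ times. Let $\lambda\in\Pi$ and $r:=|\lambda|$. By Lemmas \ref{l:phase}(a) and \ref{l:debye}, (\ref{e:kappa}) and (\ref{e:tail}),
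\begin{equation}\label{e:tau}
\tau_l\lesssim e^{u^+}\ \mbox{ for all }l,\qquad\tau_l\lesssim(2/3)^{2\nu}\ \mbox{ for }\nu\geq3r.
\end{equation}
We have $\|W\|\leq2M$, so Weyl's inequality for determinants \cite[Chapter 3]{Si} gives
$$\log|s_V(\lambda)|\leq\sum_lm_l\log(1+2M\tau_l)\leq\sum_lm_lu^++O(r^{d-1})=h(\lambda)+O(r^{d-1}).$$
The last step is (\ref{e:sum}). It applies because, by Lemma \ref{l:phase}, $u^+$ is monotone in $\nu$, is at most $8r$, and vanishes for $\nu\geq3r$. All constants depend only on $d$ and $M$. The bound on $\Psi_V$ now follows from (\ref{e:h}).

For real $\lambda\in\Pi$, both $\lambda$ and $-\lambda$ lie in $\Pi$, so $\|WT\|\leq1/2$. Also $u^+=0$, so the trace norm of $WT$ is $O(r^{d-1})$ by (\ref{e:tau}). Hence $-\sum_{k\geq1}{\rm tr}\,(WT)^k/k$ is a continuous logarithm of $s_V$ of size $O(r^{d-1})$. Lemma \ref{l:jensen} gives $N_V(r)=\Psi_V(r)+O(r^{d-1})$.
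\hfill$\square$

\section{Radial potentials}\label{s:radial}

Let $V$ be as in Theorem \ref{t:radial}. The operator $W$ preserves the decomposition into spherical harmonics and acts in the same way for all $Y\in H_l$. By (\ref{e:T}), $T$ has rank at most one on the summand attached to each $Y$. Therefore,
$$s_V=\prod_{l\geq0}s_l^{m_l},\qquad\mbox{where}\quad s_l:=1-i\pi\int_\B(W\phi_Y)\,\phi_Y\,dx\quad(Y\in H_l),$$
and the product converges locally uniformly. If $n_l(r)$ is the number of zeros of $s_l$ in $\Pi$ of modulus at most $r$, then
\begin{equation}\label{e:nV}
n_V(r)=\sum_lm_ln_l(r)+O(1).
\end{equation}

On $U$, define
$$\Phi:=w-2\log\kappa+\log\frac{V(1)}{4i},\qquad\mbox{so that}\quad e^\Phi=-i\pi V(1)q.$$
By (\ref{e:pick}), $|\partial_w\Phi-1|\leq1/10$. In particular, $\Re\Phi$ increases to infinity along horizontals.

\begin{proposition}\label{p:zeros}
There is $l_0$ such that, for $l\geq l_0$, the zeros of $s_l$ in $\Pi$ are simple and form a sequence $(\lambda_k)_{k\in\Z}$ in $U$ with $|\Phi(\lambda_k)-(2k+1)\pi i|<1$.
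\end{proposition}

\proof
Let $\nu$ be large. Then $U\subset\Pi$ by Lemma \ref{l:phase}(b). On $\Pi\setminus U$, Lemma \ref{l:debye} gives $|s_l-1|\lesssim\tau_l\lesssim\nu^{-2/3}$, so there are no zeros there.

On $U$ we replace $W$ by $V$. Since $W-V=-WR_0V$ has norm $O(1/|\lambda|)$, Lemma \ref{l:born} gives
$$s_l=1-i\pi\int_0^1V(t)J_\nu(\lambda t)^2t\,dt+O\Big(\frac{\tau_l}{|\lambda|}\Big)=1+e^\Phi+O\Big(\nu^{-2/3}+\frac{|e^\Phi|}{u}\Big).$$
By (\ref{e:kappa}), $|e^\Phi|\lesssim\nu^{-1/3}$ wherever $u\leq\log\nu$. So, on all of $U$,
\begin{equation}\label{e:rouche}
|s_l-(1+e^\Phi)|\lesssim\frac{1+|e^\Phi|}{\log\nu}.
\end{equation}

In the coordinate $w$, the set $U$ is a closed half-plane and $|\Phi(w)-\Phi(w')|\geq\frac9{10}|w-w'|$. Thus $\Phi$ is injective with closed image. By (\ref{e:kappa}), $\Re\Phi<-2$ on the boundary of $U$. So $\Phi(U)$ meets the half-plane $\{\Re\zeta>-2\}$ in a nonempty, open and relatively closed set, and therefore contains it.

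Outside the discs $|\zeta-(2k+1)\pi i|<1$, periodicity gives $|1+e^\zeta|\geq c\,(1+|e^\zeta|)$ with an absolute constant $c>0$. By (\ref{e:rouche}), $s_l$ has no zero with $\Phi$ outside these discs. By Rouch\'e's theorem in the coordinate $\zeta=\Phi$, it has exactly one in each disc.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{t:radial}.}
Let $r$ be large. By (\ref{e:euler}), along the arc $\lambda=re^{i\theta}$, $0<\theta<\pi$, we have
$$\partial_\theta\Im w=2\Re\kappa>0\qquad\mbox{and}\qquad\partial_\theta u=-2\Im\kappa.$$
The last quantity has the sign of $\sin2\theta$. So for $L\geq0$, the part of the arc where $u>L$ is connected or empty. Its image under $\Im w$ is an interval $I_l(L)$ of length
\begin{equation}\label{e:length}
|I_l(L)|=\int_0^\pi2\Re\kappa\cdot{\bf 1}_{\{u>L\}}\,d\theta.
\end{equation}
We claim that, for $l\geq l_0$,
\begin{equation}\label{e:sandwich}
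\frac{|I_l(3\log r)|}{2\pi}-O(1)\leq n_l(r)\leq\frac{|I_l(0)|}{2\pi}+O(1).
\end{equation}

Indeed, $|\arg\kappa|<\pi/2$, so $y_k:=\Im w(\lambda_k)=2\pi k+O(1)$ by Proposition \ref{p:zeros}. Hence any bounded interval $I$ contains $y_k$ for $|I|/(2\pi)+O(1)$ values of $k$. If $|\lambda_k|\leq r$, the horizontal starting at $\lambda_k$ meets the arc, so $y_k\in I_l(0)$. Conversely, suppose that $y_k\in I_l(3\log r)$. Then the horizontal through $\lambda_k$ meets the arc at a point $\lambda^*$ where $u>3\log r$. Since $|\kappa(\lambda^*)|\leq4r$, we have
$$\Re\Phi(\lambda^*)\geq\log r-O(1)>1>\Re\Phi(\lambda_k).$$
Both $\Re\Phi$ and $|\lambda|$ increase along horizontals, so $|\lambda_k|<r$. This proves (\ref{e:sandwich}).

We now sum the lengths. Fix $\lambda=re^{i\theta}$. By Lemma \ref{l:phase}, the set of $\nu$ with $u>L$ is an interval $(0,b)$ with $0\leq b\leq3r$. On this interval, $\Re\kappa$ is monotone in $\nu$ and at most $4r$, so (\ref{e:sum}) applies to the integrand in (\ref{e:length}). The last identity in (\ref{e:euler}) and an integration by parts give
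$$\int_0^b\nu^{d-2}\,2\Re\kappa\,d\nu=d\int_0^b\nu^{d-2}u\,d\nu-Lb^{d-1}=d\int_0^\infty\nu^{d-2}u^+\,d\nu+O(Lr^{d-1}).$$
Integrating in $\theta$ and using (\ref{e:h}), we obtain
\begin{equation}\label{e:total}
\sum_lm_l\frac{|I_l(L)|}{2\pi}=c_dr^d+O\big((1+L)r^{d-1}\big).
\end{equation}

For $l\geq l_0$ with $\nu\geq3r$, both $n_l(r)$ and $|I_l(L)|$ vanish by Lemma \ref{l:phase}(b). So the errors $O(1)$ in (\ref{e:sandwich}), weighted by $m_l$, add up to $O(r^{d-1})$. For each $l<l_0$, we have $|I_l(L)|=O(r)$. Moreover, $|s_l-1|\leq\|WT\|\leq1/2$ on $\Pi\cap\R$, and $\log|s_l(\lambda)|\leq O(|\lambda|)$ by (\ref{e:tau}). Lemma \ref{l:jensen} then gives
$$n_l(r)\leq\int_r^{er}\frac{n_l(t)}{t}\,dt=O(r^{d-1}).$$
The theorem follows from (\ref{e:nV}), (\ref{e:sandwich}), and (\ref{e:total}) with $L=0$ and $L=3\log r$.
\hfill$\square$

\section{Holomorphic families of potentials}\label{s:family}

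We now prove Theorem \ref{t:family}. A subset of $\Omega$ is {\it pluripolar} if some p.s.h.\ function on $\Omega$, not identically $-\infty$, equals $-\infty$ on it. We use the standard fact that a decreasing limit of p.s.h.\ functions on a connected open set is p.s.h.\ or identically $-\infty$.

The family is bounded, so the constants $R$ and $A$ of Section \ref{s:upper} can be chosen independently of $\vartheta$. The determinant $s_{V_\vartheta}(\lambda)$ is jointly continuous in $(\vartheta,\lambda)$ and holomorphic in $\vartheta$. Hence $\vartheta\mapsto\Psi_{V_\vartheta}(r)$ is p.s.h. Put $r_j:=j^{3/\delta}$, and choose $j_0\geq2$ with $r_{j_0}>R$. By Theorem \ref{t:upper}, the functions
$$v_j(\vartheta):=\frac{\Psi_{V_\vartheta}(r_j)}{r_j^d}-\frac{c_d}{d}-\frac{A}{r_j},\qquad j\geq j_0,$$
are p.s.h.\ and nonpositive. Since $1/r_j\leq j^{-3}$, the same theorem gives, for each fixed $\vartheta$,
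\begin{equation}\label{e:vj}
N_{V_\vartheta}(r_j)=r_j^d\Big(\frac{c_d}{d}+v_j(\vartheta)+O(j^{-3})\Big).
\end{equation}

In what follows, each estimate containing $\epsilon$ holds for all small $\epsilon>0$. Integrating the hypothesis on $n_{V_{\vartheta_0}}$ and using (\ref{e:vj}), we get
$$e_j:=j^{-3}+|v_j(\vartheta_0)|=O(j^{-3+\epsilon}).$$
The series of nonpositive p.s.h.\ functions
$$v:=\sum_{j\geq j_0}\frac{v_j}{e_j\,j\log^2j}$$
converges at $\vartheta_0$. So $v$ is p.s.h.\ and $E:=\{v=-\infty\}$ is pluripolar.

Fix $\vartheta\notin E$, and write $n$, $N$ for the counting functions of $V_\vartheta$. The terms of the series are bounded at $\vartheta$, so $v_j(\vartheta)=O(j^{-2+\epsilon})$. Since $\log(r_{j+1}/r_j)\sim3/(\delta j)$, we deduce from (\ref{e:vj}) that
$$D_j:=\frac{N(r_{j+1})-N(r_j)}{\log(r_{j+1}/r_j)}=c_dr_j^d\big(1+O(j^{-1+\epsilon})\big).$$
The number $D_j$ is an average of the nondecreasing function $n-n(0)$ over $[r_j,r_{j+1}]$. Therefore,
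$$D_{j-1}\leq n(r)-n(0)\leq D_{j+1}\quad\mbox{for }r_j\leq r\leq r_{j+1}.$$
For such $r$, we have $r_{j\pm1}=r(1+O(1/j))$ and $j\sim r^{\delta/3}$. Hence $n(r)=c_dr^d+O(r^{d-\delta/3+\epsilon})$, that is, $V_\vartheta\in\fM_1^{\delta/3}$. This proves Theorem \ref{t:family}.
\hfill$\square$

\end{document}
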